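\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\BD}{\mathbb{D}}
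\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tB}{\widetilde{\mathbf{B}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fm}{\mathfrak{m}}

\begin{document}

\title{On the image of the period morphism for $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hartl and Faltings showed that the image of the Rapoport-Zink period morphism is the admissible locus. We give a short proof, valid for all primes. Gaussian elimination on the period matrix leads to a strongly divisible lattice, and from this lattice classical Dieudonn\'e theory and Grothendieck-Messing theory produce the $p$-divisible group together with its quasi-isogeny.

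\medskip
\begin{center}\bfseries R\'esum\'e\end{center}

\noindent
Hartl et Faltings ont montr\'e que l'image du morphisme des p\'eriodes de Rapoport-Zink est le lieu admissible. Nous en donnons une preuve courte, valable pour tout nombre premier. Le pivot de Gauss, appliqu\'e \`a la matrice des p\'eriodes, m\`ene \`a un r\'eseau fortement divisible, \`a partir duquel les th\'eories de Dieudonn\'e et de Grothendieck-Messing fournissent le groupe $p$-divisible et sa quasi-isog\'enie.
\end{abstract}

\section{A theorem of Hartl and Faltings}

Let $p$ be any prime, and write $W=W(\BF_p^\alg)$ and $K_0=W[\frac1p]$. Throughout, $\BX$ is a Barsotti-Tate group over $\BF_p^\alg$ of dimension $d$ and height $h=c+d$. We choose a basis of its covariant Dieudonn\'e module $(\BD(\BX)_W,F)$. Then $D:=\BD(\BX)_W[\frac1p]=K_0^h$, and the normalized Frobenius $\phi_D:=p^{-1}F$ has the form $b\cdot\phi$ with
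\begin{equation}\label{EqB}
pb\in\Mat_h(W),\qquad b^{-1}\in\Mat_h(W),\qquad \ord_p\det b=-d .
\end{equation}
Let $\CG$ be the Rapoport-Zink space of $\BX$ \cite[Theorem 2.16]{RZ}. Its points with values in a $p$-adically complete $W$-algebra $R$ are the pairs $(X,\rho)$ consisting of a Barsotti-Tate group $X$ over $R$ and a quasi-isogeny $\rho:\BX_{R/p}\to X_{R/p}$. If $R=\CO_C$ for a complete, algebraically closed, rank one valued extension $C$ of $K_0$, then $\rho$ identifies $\BD(X)_{\CO_C}[\frac1p]$ with $D_C=C^h$. So the Hodge filtration $\Fil X:=(\Lie X^\vee)^\vee\subset\BD(X)_{\CO_C}$ spans a $c$-dimensional subspace of $D_C$, which we call the \emph{period} of $(X,\rho)$. This describes on points the period morphism $\breve\pi_1^\an:\CG^\an\to\CF^\an$ of Berkovich spaces, where $\CF$ is the Grassmannian of $c$-planes in $D$; see \cite[5.16]{RZ}.

The problem of finding its image goes back to Grothendieck. Hartl~\cite{Hartl08} attached to each point $L$ of $\CF^\an$ a $\phi$-module $\CM_L$, recalled in Section~\ref{SectImage}, and defined the admissible locus $\CF_a^\an$ as the set where $\CM_L$ is trivial. Let $\CF^\an_{wa}$ denote the weakly admissible locus.

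\begin{theorem}\label{ThmMain}
(Hartl~\cite[Theorem 3.5]{Hartl08}, Faltings~\cite{Faltings10})\\
The morphism $\breve\pi_1^\an$ takes values in $\CF_{wa}^\an$ and its image equals $\CF_a^\an$.
\end{theorem}

The difficulty lies in constructing $(X,\rho)$ from an admissible $L$. Hartl deduces this from the work of Faltings, who builds a local system on the admissible locus and uses it to spread out the groups which the theorems of Breuil~\cite{Breuil} and Kisin~\cite{Kisin} provide at classical points. Scholze and Weinstein~\cite[Theorem C]{SW13} gave a second proof. They obtain $X$ from a rigid analytic group over a spherically complete field, and $\rho$ from their full faithfulness theorem for the Dieudonn\'e functor over semiperfect rings, which uses almost purity. A third way is to attach a Breuil-Kisin-Fargues module to $L$ by Fargues's theorem~\cite[Theorem 14.1.1]{SW20}, which rests on Kedlaya's extension theorem for vector bundles on the punctured adic spectrum of $\bA_{\inf}$~\cite{Kedlaya20}. For $p\ge3$ one can then apply Lau's equivalences of categories~\cite[Theorems 1.2 and 1.5]{Lau18}, which rest on Gabber's Dieudonn\'e theory over perfect rings.

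Our proof is closest to the third one, but it uses none of these theorems, nor the slope classification of $\phi$-modules. Its inputs are basic properties of Fontaine's rings and the classical facts (D1)--(D4) of Section~\ref{SectConstruction}. Two observations make this possible. Firstly, for a generic Gauss valuation the pivots of the period matrix $M$ are units, and so elementary operations factor $M$ as $UP$, where the columns of $U$ span a strongly divisible lattice (Propositions~\ref{PropFactor} and~\ref{PropLattice}). Secondly, one can deform $X$ and $\rho$ together, starting at the residue field. All crystals then are lattices in one and the same isocrystal. Thus one only has to check that two lattices are equal, and never has to recover a morphism of groups over $\CO_C/p$ from a morphism of crystals (Proposition~\ref{PropModP}). The sources of the individual techniques are named where they are used.

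\section{Matrices over Fontaine's rings}

Fix $C$ as above, with valuation $v$ normalized by $v(p)=1$, maximal ideal $\Fm\subset\CO_C$ and residue field $k$. For the following rings see \cite{Berger02,Colmez98,Colmez08}, and \cite[Chapters 1 and 2]{FF} for general $C$.

Let $\tE^+=\varprojlim_{x\mapsto x^p}\CO_C$, with valuation $v(x)=v(x^{(0)})$ and algebraically closed fraction field $\tE$. The ring $A:=W(\tE^+)$ is a local $W$-algebra with residue field $k$. Choose $\tilde p\in\tE^+$ with $\tilde p^{(0)}=p$ and put $z=[\tilde p]$. Then $\xi=p-z$ generates the kernel of Fontaine's surjection $\theta:A\to\CO_C$.

For $r>0$ let $\tB^{(0,r]}$ be the ring of all $x=\sum_{i\gg-\infty}p^i[x_i]\in W(\tE)[\frac1p]$ with $i+rv(x_i)\to\infty$, and let $\tA^{(0,r]}=\tB^{(0,r]}\cap W(\tE)$. The formula
\[
v_r(x)=\min_i\bigl(i+rv(x_i)\bigr)
\]
defines a valuation on $\tB^{(0,r]}$ for which the subrings $A$ and $\tA^{(0,r]}$ are complete. For a matrix, $v_r$ means the minimum over its entries. We write $\bB_r$ for the completion of $\tB^{(0,r]}$ with respect to $v_r$, and $\bB_r^+$ for the closure of $A[\frac1p]$ in $\bB_r$. For $x\in A[\frac1p]$ the number $v_r(x)$ is non-decreasing in $r$, and $v_r(\phi x)=v_{pr}(x)$. Hence $\phi$ extends to $\bB_r^+$. So does the reduction map $A[\frac1p]\to W(k)[\frac1p]$, which we denote by a bar, and for $r\le1$ so does $\theta$.

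Completing $\tB^{(0,r]}$ for all $v_s$ with $0<s\le r$ gives the domain $\tB^{]0,r]}$, and $\tB_\rig^\dagger=\bigcup_r\tB^{]0,r]}$. Completing $A[\frac1p]$ for all $v_s$ with $s>0$ gives a subring $\tB_\rig^+$ of every $\tB^{]0,r]}$. The ring $\bB_1^+$ is usually called $\bB^+_{\max}$, and it is related to $\bB_\cris^+=\bA_\cris[\frac1p]$ by
\begin{equation}\label{EqCris}
\phi(\bB_1^+)\subset\bB_\cris^+\subset\bB_1^+,\qquad \tB_\rig^+=\bigcap_{n\ge0}\phi^n(\bB_\cris^+).
\end{equation}
Finally let $\epsilon\in\tE^+$ be a basis of $\BZ_p(1)$ and $t=\log[\epsilon]\in\tB^+_\rig$. The zeros of $t$ are simple and form the $\phi$-orbit of $\ker\theta$, so that
\begin{equation}\label{EqT}
t\,\tB^{]0,1]}=\bigl\{\,y\in\tB^{]0,1]}:\ \theta(\phi^{-n}y)=0\text{ for all }n\ge0\,\bigr\}.
\end{equation}

We split each $x\in\tB^{(0,r]}$ into its \emph{polar part} $x^-=\sum_{i<0}p^i[x_i]$ and the rest $x^+=x-x^-\in\tA^{(0,r]}$. The polar part depends only on $x$ modulo $\tA^{(0,r]}$, and
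\begin{equation}\label{EqPolar}
v_r(x^\pm)\ge v_r(x),\qquad\quad x^-\in A[\tfrac1p]\ \text{ if }\ v_r(x)\ge0 .
\end{equation}
The next two lemmas are variants of results of Berger~\cite[\S\S2 and 3]{Berger02}.

\begin{lemma}\label{LemmaIntersect}
Inside $\bB_r$ we have $\bB_r^+\cap\tA^{(0,r]}=A$.
\end{lemma}

\begin{proof}
Let $x\in\tA^{(0,r]}$ be the limit of $y_n\in A[\frac1p]$. Then $y_n^-=(y_n-x)^-$ tends to $0$. So $x$ is the limit of the elements $y_n^+$ of the complete ring $A$.
\end{proof}

\begin{lemma}\label{LemmaRegular}
If $x\in(\tB_\rig^\dagger)^h$ satisfies $b\phi(x)=x$, then $x\in(\tB_\rig^+)^h$.
\end{lemma}

\begin{proof}
For some $r$ the vector $x$ is the sum of a series with terms in $(\tB^{(0,r]})^h$ which converges in $(\tB^{]0,r]})^h$. Splitting the terms by \eqref{EqPolar} gives $x=y+w$ with $y\in(\tB_\rig^+)^h$ and $w\in(\tB^{(0,r]})^h$. By Lemma~\ref{LemmaIntersect} for $r/p$, the vector $\phi(w)-b^{-1}w=b^{-1}y-\phi(y)$ lies in $A[\frac1p]^h$.

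Suppose that $w\notin A[\frac1p]^h$. Subtract an initial part of its Teichm\"uller expansion and multiply by a power of $p$. This gives $w'\in W(\tE)^h$ with $\phi(w')-b^{-1}w'\in A^h$, such that the smallest valuation $\nu$ of a coordinate of $w'\bmod p$ is negative. As $b^{-1}$ is integral, reduction modulo $p$ yields $p\nu\ge\nu$, a contradiction.
\end{proof}

The following proposition replaces Kedlaya's extension theorem. Approximation by elementary matrices and the iteration in Step 2, which is that of Cartan's lemma, are familiar from \cite{Kedlaya04}. Step 3 is an explicit case of the valuative criterion for the Witt vector affine Grassmannian; compare \cite{Anschuetz}.

\begin{proposition}\label{PropFactor}
Let $M\in\Mat_h(\tB_\rig^+)$ with $\det M\ne0$. Then for some $r$ with $\frac1p<r<1$ there is a factorization $M=UP$ over $\bB_r$ with $U\in\GL_h(\bB_r^+)$ and $P\in\GL_h(\tA^{(0,r]})$.
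\end{proposition}

\begin{proof}
\emph{Step 1. For a suitable $r$ we have $M=(1+Y)Q$ with $v_r(Y)>0$ and $Q\in\GL_h(\tB^{(0,r]})$.}

Permute the columns so that all leading principal minors of $M$ are non-zero. Let $m$ be one of them. By \eqref{EqCris} we have $v_1(m)<\infty$. Choose $x=\sum p^i[x_i]\in A[\frac1p]$ with $v_{1/p}(m-x)>v_1(m)$. By monotonicity $v_r(m-x)>v_r(m)$ for all $r\in[\frac1p,1]$. For $r$ outside a countable set the numbers $i+rv(x_i)$ with $x_i\ne0$ are pairwise distinct. Then one term of $x$ dominates, and $m=p^i[x_i](1+y)$ for some $i$ and some $y\in\bB_r$ with $v_r(y)>0$. Fix $\frac1p<r<1$ such that this holds for all $h$ minors.

The minors are now units of $\bB_r$. So Gaussian elimination writes $M$ as the product of a diagonal matrix, whose entries are the quotients of consecutive minors, and two unipotent triangular matrices $N_1,N_2$. Thus $M=(1+Y_0)\,TN_1N_2$ with $v_r(Y_0)>0$ and with $T$ diagonal with entries of the form $p^i[a]$, $a\in\tE^\times$. Take $Q=TN_1'N_2'$, where the $N_j'$ are unipotent triangular matrices over $\tB^{(0,r]}$ sufficiently close to the $N_j$.

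\smallskip
\emph{Step 2. If $\delta:=v_r(Y)>0$, then $1+Y\in\GL_h(\bB_r^+)\cdot\GL_h(\tA^{(0,r]})$.}

Choose $Z\in\Mat_h(\tB^{(0,r]})$ with $v_r(Y-Z)\ge2\delta$ and split its entries. By \eqref{EqPolar} we have $v_r(Z^\pm)\ge\delta$, and $1-Z^-\in\GL_h(\bB_r^+)$ and $1-Z^+\in\GL_h(\tA^{(0,r]})$. Moreover
\[
(1-Z^-)(1+Y)(1-Z^+)=1+Y_1\qquad\text{with}\quad v_r(Y_1)\ge2\delta .
\]
Repeat this with $Y_1$, and so on. The products of the left and of the right factors converge in $\GL_h(\bB_r^+)$ and $\GL_h(\tA^{(0,r]})$ respectively.

\smallskip
\emph{Step 3. We have $\GL_h(\tB^{(0,r]})=\GL_h(A[\frac1p])\cdot\GL_h(\tA^{(0,r]})$.}

Let $Q\in\GL_h(\tB^{(0,r]})$. After multiplication by a power of $p$ its entries lie in $\tA^{(0,r]}$. In this ring $p$ is a prime element with residue field $\tE$, and $\det Q$ divides a power of $p$. So $\det Q$ is $p^e$ times a unit, and we use induction on $e$. If $e>0$, the rows $Q_i$ satisfy a non-trivial relation $\sum a_iQ_i\equiv0\bmod p$ with $a_i\in\tE$. Scale it so that all $a_i\in\tE^+$ and some $a_j=1$. Replacing $Q_j$ by $p^{-1}\sum[a_i]Q_i$ is a left multiplication by an element of $\GL_h(A[\frac1p])$. It keeps the entries in $\tA^{(0,r]}$ and lowers $e$ by one.

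\smallskip
Steps 1 and 2 give $M\in\GL_h(\bB_r^+)\cdot\GL_h(\tB^{(0,r]})$, and Step 3 finishes the proof.
\end{proof}

\section{The construction of the Barsotti-Tate group}\label{SectConstruction}

Let $L\subset C^h$ be a subspace of dimension $c$. We write $\Delta(x)$ for the diagonal matrix whose first $c$ entries are $1$ and whose last $d$ entries are $x$.

\begin{definition}
A \emph{period matrix} for $L$ is a matrix $M\in\Mat_h(\tB_\rig^+)$ with $\det M\ne0$ and $b\phi(M)=M$, such that the columns of $\theta(M)$ lie in $L$.
\end{definition}

\begin{proposition}\label{PropLattice}
If $L$ has a period matrix, then there are $U\in\GL_h(\bB_\cris^+)$ and $g\in\GL_h(\bA_\cris)$ such that the first $c$ columns of $\theta(U)$ span $L$ and
\begin{equation}\label{EqU}
U=b\,\phi(U)\,\Delta(p)\,g .
\end{equation}
\end{proposition}

\begin{proof}
Factor a period matrix as $M=UP$ by Proposition~\ref{PropFactor}. By Lemma~\ref{LemmaIntersect} the matrix $P=U^{-1}M$ has entries in $A$. The group $\GL_h(A)$ surjects onto $\GL_h(\CO_C)$, which acts transitively on the $c$-planes in $C^h$. Replacing $(U,P)$ by $(Ua,a^{-1}P)$ with $a\in\GL_h(A)$, we may therefore assume that the first $c$ columns of $\theta(U)$ span $L$. Then the last $d$ rows of $\theta(P)$ vanish, that is $P=\Delta(\xi)P'$ with $P'\in\Mat_h(A)$. The equation $M=b\phi(M)$ becomes
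\begin{equation}\label{EqU1}
U=b\,\phi(U)\,\Delta(\phi\xi)\,g_1\qquad\text{with}\quad g_1:=\phi(P')P^{-1}\in\Mat_h(\tA^{(0,r]}).
\end{equation}
Here $\phi\xi=pu$ with $u=1-z^p/p$. This is a unit in $\bB_r^+$ because $v_r(z^p/p)=pr-1>0$. So \eqref{EqU1} shows that $g_1$ also has entries in $\bB_r^+$, hence in $A$. Reducing \eqref{EqU1} to $W(k)[\frac1p]$ and taking determinants gives $\ord_p\det\bar g_1=-\ord_p\det b-d=0$. Since $A$ is local, $g_1\in\GL_h(A)$.

The element $u$ is also a unit of the local ring $\bA_\cris$, and we set $g=\Delta(u)g_1$. Now map $U$ to $\GL_h(\bB_1^+)$. By \eqref{EqCris} the right hand side of \eqref{EqU} lies in $\GL_h(\bB_\cris^+)$, and hence so does $U$.
\end{proof}

Next we state what we need from Dieudonn\'e theory \cite{Messing,BBM}. By a \emph{thickening} we mean a surjection $S\to R$ of local $W$-algebras, with $S$ being $p$-adically complete and $p$ nilpotent in $R$, whose kernel carries divided powers compatible with those on $(p)$. A Barsotti-Tate group $X$ over $R$ has a free $S$-module $\BD(X)_S$, which is functorial in $X$ and commutes with base change of thickenings. In particular $\BD(X')_S=\BD(X)_S$ if $X'$ lifts $X$ to the quotient of $S$ by a smaller divided power ideal.

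If $pR=0$, if $S$ is $p$-torsion free, and if $(X,\rho)\in\CG(R)$, we use $\rho$ to view $\BD(X)_S$ as a lattice in $D\otimes_{K_0}S[\frac1p]=S[\frac1p]^h$. We say that $V\in\GL_h(S[\frac1p])$ is \emph{adapted to $X$ over $S$} if its columns form a basis of this lattice and the first $c$ of them reduce to a basis of $\Fil X\subset\BD(X)_R$.

\begin{itemize}
\item[(D1)] (Dieudonn\'e) Every $W(k)$-lattice $N\subset W(k)[\frac1p]^h$ with $pN\subset FN\subset N$ equals $\BD(X)_{W(k)}$ for some $(X,\rho)\in\CG(k)$, and $\Fil X$ is the kernel of $F$ on $N/pN$.

\item[(D2)] (Strong divisibility; \cite[Lemma A.2]{Kisin}, \cite[Proposition 3.17]{Lau14}) Let $S$ be $p$-torsion free with a Frobenius lift $\phi$. Then $p^{-1}F$ maps the preimage of $\Fil X$ in $\BD(X)_S$ to a generating set of $\BD(X)_S$. In other words, if $V$ is adapted to $X$ over $S$, then the columns of $b\phi(V)\Delta(p)$ are a basis of $\BD(X)_S$.

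\item[(D3)] (Grothendieck-Messing; \cite[Theorem V.1.6]{Messing}) If $p$ is nilpotent in $S$ and the divided powers on the kernel of $S\to R$ are nilpotent, then every direct summand of $\BD(X)_S$ lifting $\Fil X$ is the Hodge filtration of a lift of $X$ to $S$. Moreover, Barsotti-Tate groups lift along every surjection of local rings in which $p$ is nilpotent whose kernel has square zero. Quasi-isogenies lift uniquely along nilpotent ideals.

\item[(D4)] (The period of $\mu_{p^\infty}$; see \cite[\S6]{Faltings99}) In the standard bases, the homomorphism $\epsilon:\BQ_p/\BZ_p\to\mu_{p^\infty}$ over $\CO_C$ induces multiplication by $\pm t$ on $\BD(\,.\,)_{\bA_\cris}$.
\end{itemize}

The idea of realizing a strongly divisible lattice by successive applications of (D3) is taken from Kisin's proof~\cite[Appendix A]{Kisin} of Breuil's classification. The rings below and the contracting property of their Frobenius also appear in \cite[\S4]{Lau18}, and Step 2 is a form of Dwork's trick.

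\begin{proposition}\label{PropModP}
Let $U\in\GL_h(\bB_\cris^+)$ and $g\in\GL_h(\bA_\cris)$ satisfy \eqref{EqU}. Then there is a pair $(X,\rho)\in\CG(\CO_C/p)$ such that $U$ is adapted to $X$ over $\bA_\cris$.
\end{proposition}

\begin{proof}
For $n\ge0$ put $z_n=[\tilde p^{1/p^n}]$ and
\[
\Lambda_n=A/z_nA,\qquad R_n=\Lambda_n/p\Lambda_n,\qquad S_n=p\text{-adic completion of }A\bigl[\tfrac{z_n^m}{m!}:m\ge1\bigr]\subset A[\tfrac1p].
\]
Then $R_0=\CO_C/p$ and $S_0=\bA_\cris$. Both $\Lambda_n$ and $S_n$ are $p$-torsion free thickenings of $R_n$ with a Frobenius lift $\phi$. For $n\ge1$ we have $z_n^p=0$ in $\Lambda_{n-1}$. So $\Lambda_{n-1}$ contains all $z_n^m/m!$ and is a thickening of $R_n$ as well, and the induced divided powers on the kernel of $R_{n-1}\to R_n$ are nilpotent. We get $\phi$-equivariant maps $S_0\to S_n\to\Lambda_{n-1}\to\Lambda_n\to W(k)$, along which we transport $U$ and $g$.

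The kernel $J_n$ of $S_n\to\Lambda_n$ is topologically generated by the $z_n^m/m!$ with $m\ge1$. Since $\phi^j(z_n^m/m!)$ is a multiple of the integer $(mp^j)!/m!$ in $S_n$, we have
\begin{equation}\label{EqContract}
\phi^j(J_n)\subset p^{\,p^{j-1}}S_n\qquad\text{for all }j\ge1 .
\end{equation}

\emph{Step 1. For large $n$ there is $(X,\rho)\in\CG(R_n)$ such that $U$ is adapted to $X$ over $\Lambda_n$.}

By \eqref{EqU} the matrix of $F=pb\phi$ in the basis $\bar U$ of $W(k)[\frac1p]^h$ is $\bar g^{-1}\cdot p\Delta(p)^{-1}$. So by (D1) the matrix $\bar U$ is adapted over $W(k)$ to some $(\bar X,\bar\rho)\in\CG(k)$. As $\tE$ is algebraically closed, there is an $\BF_p^\alg$-algebra section $k\to\tE^+$. It induces $W(k)\to A$, and $\bar U$ is adapted to $X:=\bar X\otimes_kR_n$ over $\Lambda_n$. In $\Lambda_0[\frac1p]$ each entry of $\bar U^{-1}U-1$ has the form $\sum_{i\gg-\infty}p^i[y_i]$ with all $v(y_i)>0$. For large $n$ the finitely many $[y_i]$ with $i\le0$ are divisible by $z_n$. Then $\bar U^{-1}U\in1+p\Mat_h(\Lambda_n)$, and so $U$ is adapted too.

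\smallskip
\emph{Step 2. If $n\ge0$ and $U$ is adapted to $X$ over $\Lambda_n$, then it is adapted to $X$ over $S_n$.}

Let $\Sigma$ be the set of bases of $\BD(X)_{S_n}$ which lift the basis $U$ of $\BD(X)_{\Lambda_n}$. It is non-empty because $S_n$ is local, and all its members are adapted. The additive operator $\tau(V)=b\phi(V)\Delta(p)g$ fixes $U$, and hence maps $\Sigma$ to itself by (D2). If $V\in\Sigma$, then $V-U$ has entries in $p^{-e}J_n$ for some $e$. So \eqref{EqB} and \eqref{EqContract} give
\[
\tau^j(V)-U=\tau^j(V-U)\in p^{\,p^{j-1}-j-e}\Mat_h(S_n).
\]
For large $j$ it follows that $U^{-1}\tau^j(V)\in1+p\Mat_h(S_n)$. Therefore $U$ is adapted.

\smallskip
\emph{Step 3. If $n\ge1$ and $U$ is adapted to $X$ over $S_n$, then $(X,\rho)$ has a lift $(X',\rho')\in\CG(R_{n-1})$ such that $U$ is adapted to $X'$ over $\Lambda_{n-1}$.}

By base change $U$ is a basis of $\BD(X)_{\Lambda_{n-1}}$. Its first $c$ columns span a direct summand of $\BD(X)_{R_{n-1}}$ lifting $\Fil X$. Let $(X',\rho')$ be a lift with this Hodge filtration, given by (D3). The claim follows from $\BD(X')_{\Lambda_{n-1}}=\BD(X)_{\Lambda_{n-1}}$.

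\smallskip
Starting from Step 1, apply Steps 2 and 3 alternately until $U$ is adapted over $S_0$.
\end{proof}

It remains to pass from $\CO_C/p$ to $\CO_C$. This needs an argument only for $p=2$. For a related statement over $W(k)$ see Vasiu~\cite[\S2]{Vasiu}.

\begin{lemma}\label{LemmaLift}
Let $X_0$ be a Barsotti-Tate group over $\CO_C/p$ of dimension $d$ and height $h$. Every direct summand $H\subset\BD(X_0)_{\CO_C}$ lifting $\Fil X_0$ is the Hodge filtration of a lift of $X_0$ to $\CO_C$.
\end{lemma}

\begin{proof}
If $0\ne a\in p\CO_C$ and $v(a)>\frac1{p-1}$, the divided powers on $a\CO_C$ are nilpotent modulo every power of $p$. By (D3) it thus suffices to realize $H$ modulo one such $a$. For $p>2$ take $a=p$.

Let $p=2$ and $R=\CO_C/2\Fm$. It is enough to realize $H\otimes R$ by a lift over $R$, because an arbitrary further lift to $\CO_C$ then realizes $H$ modulo some non-zero $a\in2\Fm$. Choose any lift $Y$ of $X_0$ to $R$, and a basis of $\BD(Y)_R=\BD(X_0)_R$ whose first $c$ vectors span $\Fil Y$. Since $2R\cong k$, the direct summands lifting $\Fil X_0$ are the graphs of the matrices $2y$ with $y\in k^{d\times c}$.

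Let $x=(x_{ij})$ be a $d\times c$ matrix of variables. Let $J\subset 2R[x]\cong k[x]$ be the $k$-span of the $2x_{ij}^{2^l}$ with $l\ge0$, and let $J'$ be the span of those with $l\ge1$. These are square zero ideals of the subring $S=R\oplus J$ of $R[x]$. The canonical divided power $\gamma_m(2f)=\frac{2^m}{m!}f^m$, $m\ge1$, equals $2f^m$ if $m$ is a power of $2$, and is zero otherwise. So $S$ is a thickening of $R$ and of $\CO_C/2$, and $\gamma_m(J)\subset J'$ for $m\ge2$. By (D3) there is a lift of $Y$ to $S/J'$ whose Hodge filtration is the graph of $2x$. Lift it arbitrarily to a group $Y'$ over $S$. Then $\Fil Y'\subset\BD(X_0)_S=\BD(X_0)_R\otimes_RS$ is the graph of $2f(x)$, where $f$ is a matrix of additive polynomials with linear part $x$.

Thus $f$ is an \'etale endomorphism of the connected algebraic group $\mathbb{G}_{a,k}^{d\times c}$, and hence is surjective on $k$-points. Substituting $y\in k^{d\times c}$ for $x$ defines an $R$-linear morphism $S\to R$ of thickenings of $\CO_C/2$. The base change of $Y'$ along it is a lift of $X_0$ whose Hodge filtration is the graph of $2f(y)$. So every graph occurs.
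\end{proof}

\section{The image of the period morphism}\label{SectImage}

For $L\in\CF(C)$ put
\begin{equation}\label{EqML}
\CM_L^{]0,1]}=\bigl\{\,x\in D\otimes_{K_0}\tB^{]0,1]}:\ \theta(\phi_D^{-n}x)\in L\text{ for all }n\ge0\,\bigr\}
\end{equation}
and let $\CM_L$ be its $\tB_\rig^\dagger$-span in $D\otimes_{K_0}\tB_\rig^\dagger$. This is the $\phi$-module of \cite[\S3]{Hartl08}; see Remark~\ref{RemML}. It is \emph{trivial} if it has a basis of $h$ vectors fixed by $\phi_D$.

\begin{theorem}\label{ThmPoints}
For $L\in\CF(C)$ the following are equivalent.
\begin{itemize}
\item[(a)] The $\phi$-module $\CM_L$ is trivial.
\item[(b)] $L$ has a period matrix.
\item[(c)] $L$ is the period of a pair $(X,\rho)\in\CG(\CO_C)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let the columns of $M$ be a basis of $\CM_L$ fixed by $\phi_D$. Then $\det M\ne0$ and $b\phi(M)=M$, and $M$ has entries in $\tB_\rig^+$ by Lemma~\ref{LemmaRegular}. For large $n$ each column $m$ is a linear combination of elements of $\CM_L^{]0,1]}$ with coefficients in $\tB^{]0,p^{-n}]}=\phi^n(\tB^{]0,1]})$. Hence $\theta(m)=\theta(\phi_D^{-n}m)\in L$.

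(b)$\Rightarrow$(c). Take $U$ from Proposition~\ref{PropLattice} and $(X_0,\rho)\in\CG(\CO_C/p)$ from Proposition~\ref{PropModP}. The map $\theta:\bA_\cris\to\CO_C$ is a morphism of thickenings of $\CO_C/p$. So $\theta(U)$ is adapted to $X_0$ over $\CO_C$. By Lemma~\ref{LemmaLift} its first $c$ columns span the Hodge filtration of a lift $X$ of $X_0$ to $\CO_C$. The period of $(X,\rho)$ is $L$.

(c)$\Rightarrow$(a). We use the duality argument of Faltings~\cite[proof of Theorem 7]{Faltings99}. By Cartier duality, composition is a perfect pairing of $T_pX=\Hom(\BQ_p/\BZ_p,X)$ and $T_pX^\vee=\Hom(X,\mu_{p^\infty})$ into $\BZ_p(1)$. Dual bases give homomorphisms
\[
(\BQ_p/\BZ_p)^h\longrightarrow X\longrightarrow\mu_{p^\infty}^h
\]
over $\CO_C$ whose composite is $\epsilon$ times the identity matrix. Evaluate their crystals on $\bA_\cris$ and use $\rho$. This gives matrices $M$ and $M'$ over $\bB_\cris^+$ with
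\[
b\phi(M)=M,\qquad\phi(M')=pM'b,\qquad M'M=\pm t .
\]
Indeed $p^{-1}F$ is $\phi$ for $\BQ_p/\BZ_p$ and $p^{-1}\phi$ for $\mu_{p^\infty}$, and the last equation is (D4). By the first two equations and \eqref{EqCris}, both matrices have entries in $\tB_\rig^+$. Since homomorphisms respect Hodge filtrations, the image of $\theta(M)$ lies in $L$ and $\theta(M')$ kills $L$. In particular the columns of $M$ belong to $\CM_L^{]0,1]}$. Conversely every $x\in\CM_L^{]0,1]}$ satisfies
\[
\theta\bigl(\phi^{-n}(M'x)\bigr)=p^{-n}\,\theta(M')\,\theta(\phi_D^{-n}x)=0\qquad\text{for all }n\ge0 .
\]
By \eqref{EqT} we get $M'x=ty$ with $y\in(\tB^{]0,1]})^h$, whence $x=\pm My$. So the columns of $M$ are a basis of $\CM_L^{]0,1]}$, and of $\CM_L$, which is fixed by $\phi_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Represent a point of $\CF^\an$ by some $L\in\CF(C)$. The period morphism is \'etale \cite[Proposition 5.17]{RZ}, so its residue field extensions are finite. Therefore the point lies in the image if and only if $L$ lifts to $\CG^\an(C)=\CG(\CO_C)$. By Theorem~\ref{ThmPoints} this happens if and only if $\CM_L$ is trivial. Hence the image is $\CF_a^\an$.

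The weak admissibility of such an $L$ follows by the usual determinant argument. Let $D''$ be a quotient isocrystal of $D$, let $i=-\ord_p\det\phi_{D''}$, and let $j$ be the codimension of the image of $L$ in $D''_C$. For $D''=D$ we have $i=j=d$, and we must show $j\le i$ in general. Choose a basis of $D''$ in which $\det\phi_{D''}=p^{-i}$, project the columns of a period matrix to $D''\otimes\tB^+_\rig$, and let $m$ be a non-zero maximal minor of the result. Then $\phi(m)=p^im$ and $m\in t^j\bB_\dR^+$. If $j>i$, then $t^{-i}m$ is a non-zero element of $\bB_\cris^{\phi=1}\cap t\bB_\dR^+$. This contradicts Fontaine's equality $\bB_\cris^{\phi=1}\cap\bB_\dR^+=\BQ_p$.
\end{proof}

\begin{example}
For $\BX=\mu_{p^\infty}$ we have $b=p^{-1}$, $L=0$ and $M=t$. A factorization as in Proposition~\ref{PropFactor} is given by $U=t/([\epsilon]-1)$ and $P=[\epsilon]-1$. It separates the zeros $\phi^n(\xi)$ of $t$ with $n\ge1$ from those with $n\le0$. This explains the choice $\frac1p<r<1$.
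\end{example}

\begin{remark}\label{RemML} (on the definition of $\CM_L$.)
In \cite{Hartl08} the module $\CM_L^{]0,1]}$ is specified by three properties instead of a formula: it contains $D\otimes t\tB^{]0,1]}$, it is mapped onto $L$ by $\theta$, and $\phi_D$ identifies it with its base change to $\tB^{]0,1/p]}$. The proof of Theorem~\ref{ThmPoints} applies to this description as well. A module with these properties is stable under $\phi_D^{-1}$ and hence contained in \eqref{EqML}, which is all that (a)$\Rightarrow$(b) uses. Conversely, under (c) the module \eqref{EqML} has the three properties. The first is clear, the second holds because \eqref{EqML} contains $(t/\xi)x$ whenever $\theta(x)\in L$, and the third because it has a basis fixed by $\phi_D$.
\end{remark}

\end{document}
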